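# The Two-Watchman Route Problem in a Simple Polygon is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

The *two-watchman route problem* asks for two closed tours from which, jointly, all of a polygon is visible. One minimizes either the length of the longer tour (*minmax*) or the total length (*minsum*). In simple polygons, the minmax version has been known to be weakly NP-hard since 1991, and the complexity of the minsum version has remained open. We prove that both versions are ∃ℝ-complete, that is, polynomial-time equivalent to deciding whether a system of polynomial equations has a real solution. In particular, the minsum version is NP-hard, and neither version is in NP unless NP = ∃ℝ. The same holds when starting points are given, and the hardness extends to every fixed number $k\ge2$ of watchmen. We also show that the optimal routes of a simple polygon can form a copy of any nonempty compact real algebraic set defined over ℚ, and that their corners can be forced to have arbitrarily high algebraic degree.

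## 1 Introduction

How far must a guard walk in order to see all of a polygon? This is the *watchman route problem* of Chin and Ntafos [7], a basic problem in which visibility meets motion planning. It is NP-hard for polygons with holes [10]. In a simple polygon with $n$ vertices it can be solved in $O(n^3)$ time if the tour must pass a given boundary point (the *fixed* case), and in $O(n^4)$ time otherwise (the *floating* case) [9, 18, 19].

Less is understood when several watchmen share the work. The problem is NP-hard if their number is part of the input [6]. Mitchell and Wynters [14] show that the minmax problem in a simple polygon is weakly NP-hard already for two watchmen. Nilsson and Packer [15] give a $5.969$-approximation for it, which Brötzner *et al.* [4] improve to $3+\pi/2$. Mitchell and Nguyen [13] give an approximation scheme for a fixed number of watchmen with a common starting point. Two watchmen in a staircase polygon can be routed optimally in quadratic time [3]. Whether a minsum pair of tours in a simple polygon can be found in polynomial time is posed as an open problem in [15].

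For static guards, Abrahamsen *et al.* [1] prove that the art gallery problem is ∃ℝ-complete, and Stade [17] extends this to guarding only the boundary. These reductions need an unbounded number of guards, since the problem is solvable in polynomial time for any fixed number [2, 11]. Two static guards may need irrational coordinates [12], but coordinates of bounded algebraic degree always suffice for them.

**Our Results.** We determine the complexity of the two-watchman route problem in a simple polygon: it is ∃ℝ-complete under both measures. Thus one moving guard is easy, and two static guards are easy, but two moving guards are as hard as the whole art gallery problem.

The difficulty is that enlarging a convex tour never violates a visibility constraint of our kind, so a single length bound must hold every variable in place. We use two tiny convex tours that face each other. Pockets in the ceiling of the polygon ensure that whatever length one tour saves at a corner, the other must spend. The total length then has an exact lower bound, attained by a high-dimensional family of tours. By making the exchange rates at nearby corners slightly different, we force linear equations in three variables on this family. Pockets in the floor then add nonlinear equations at no cost in length.

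Several ingredients have precedents. Our pockets are versions of the *nooks* of [1], which is also the source of the problem we reduce from and of the idea of obtaining squares from inversions. Simulating crossings by additions is a known device; see [8]. Lemma 3.2 is a form of the classical monotonicity of mixed areas.

Sections 2 and 3 contain definitions and two general lemmas, and Section 4 describes the pockets. Section 5 gives the reduction and proves the main theorem. Section 6 describes the space of optimal routes, Section 7 treats fixed starting points and more watchmen, and Section 8 concludes.

## 2 Preliminaries

Let $P$ be a simple polygon with $n$ vertices. Two points *see* each other if the segment between them lies in $P$. A *tour* is a closed polygonal curve in $P$, possibly a single point, and $\|W\|$ is the length of a tour $W$. A pair $(W_1,W_2)$ of tours is a *two-watchman route* if every point of $P$ is seen from a point of $W_1\cup W_2$.

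The input consists of $P$, with integer coordinates, and a rational number $B\ge0$. The *minsum problem* asks whether some two-watchman route has $\|W_1\|+\|W_2\|\le B$. The *minmax problem* asks whether one has $\max\{\|W_1\|,\|W_2\|\}\le B$.

The class ∃ℝ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals [16]. It satisfies NP ⊆ ∃ℝ ⊆ PSPACE [5].

**Theorem 2.1** ([1]). *It is ∃ℝ-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.*

A *basic system* is a system of equations of the forms $x=c$ with $c$ rational, $x+y=z$, and $x^2=y$. It comes with a number $U\ge1$ that bounds the absolute value of every variable in every real solution. Solvability of basic systems is ∃ℝ-hard, already for $U=16$. Indeed, in Theorem 2.1 we can write $xy=1$ as $(x+y)^2=x^2+y^2+2$, express the range of $x$ by $x=\frac12+u^2$ and $x+v^2=2$, and give each subexpression its own variable.

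**Lemma 2.2** ([15, Section 3]). *(a) Two tours that together see the boundary of $P$ see all of $P$. (b) The points of an edge of $P$ that are seen by a tour form a connected set.*

In [15] this is stated for polygons that two points cannot guard. The remaining polygons are yes-instances, and they can be recognized in polynomial time [2].

## 3 General Properties of Short Tours

**Lemma 3.1.** *The minsum and minmax problems belong to ∃ℝ.*

*Proof.* Let $(W_1,W_2)$ be a two-watchman route. By Lemma 2.2(b), the part of an edge seen by $W_i$ is empty or a closed segment. Mark points of $W_i$ that see the endpoints of these segments. Replace $W_i$ by the tour that joins its at most $2n$ marked points, in the same order, by shortest paths in $P$. The new tour is no longer and has $O(n^2)$ vertices. It still sees all the segments, so by Lemma 2.2(a) we still have a two-watchman route.

It therefore suffices to guess two tours with $O(n^2)$ vertices, the lengths of their edges, at most two segments covering each edge of $P$, and points of the tours that see the endpoints of these segments. All conditions on these objects are expressed by a quantifier-free formula of polynomial size; see [1, Section 2] for the visibility predicate. ∎

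We next give a lower bound on length whose equality case is rigid. We identify vectors with linear functionals. For a compact convex set $K$, we write $h_K(f)=\max_{q\in K}f(q)$ and denote its perimeter by $\operatorname{per}K$.

Let $Q$ be a convex polygon with vertices $v_j$ in counterclockwise order. Let $\tau_j$ be the unit vector from $v_j$ towards $v_{j+1}$, let $\nu_j$ be the outer unit normal of that edge, and let $\psi_j$ be the exterior angle at $v_j$. The *force* at $v_j$ is

$$F_j=\tau_{j-1}-\tau_j=\tan(\psi_j/2)\,(\nu_{j-1}+\nu_j).\tag{1}$$

A polygon $K$ with vertices $q_j$ is *parallel* to $Q$ if each $q_{j+1}-q_j$ is a nonnegative multiple of $\tau_j$. In that case $q_j$ maximizes over $K$ every functional in the normal cone of $Q$ at $v_j$, and

$$\operatorname{per}K=\sum_j\langle\tau_j,q_{j+1}-q_j\rangle=\sum_jF_j(q_j).\tag{2}$$

A *split* of $F_j$ is a decomposition $F_j=f+\tilde f$ in which $f$ and $\tilde f$ point to opposite sides of $F_j$, each at an angle less than $\psi_j/4$ from it.

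**Lemma 3.2.** *Split some of the forces of $Q$, and let $f_1,\dots,f_p$ be the resulting parts together with the unsplit forces. Every closed curve $W$ with convex hull $K$ satisfies*

$$\|W\|\ \ge\ \sum_i h_K(f_i).$$

*If equality holds, then $K$ is a polygon parallel to $Q$.*

*Proof.* List the $f_i$ in counterclockwise order, starting at $v_1$. Put $z_0=\tau_0$ and $z_i=z_{i-1}-f_i$, so that $z_p=z_0$. Each $z_i$ is either some $\tau_j$ or the intermediate point of a split.

An intermediate point is the apex of a triangle over the chord $\tau_{j-1}\tau_j$ of the unit circle, with base angles less than $\psi_j/4$. The triangle whose apex is the midpoint of the arc has base angles exactly $\psi_j/4$. Hence intermediate points lie strictly inside the unit disk.

Let $y_i\in K$ maximize $f_i$. These points occur in cyclic order on the boundary of $K$, so

$$\|W\|\ge\operatorname{per}K\ge\sum_i\|y_{i+1}-y_i\|\ge\sum_i\langle z_i,y_{i+1}-y_i\rangle=\sum_i f_i(y_i).$$

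Suppose equality holds throughout. The second inequality shows that $K$ is the convex hull of the $y_i$. The third shows that $y_{i+1}=y_i$ if $z_i$ is an intermediate point, and that $y_{i+1}-y_i$ is a nonnegative multiple of $\tau_j$ if $z_i=\tau_j$. ∎

## 4 Spikes, Nooks and Links

**Parameters.** Fix integers $N\ge M\ge1$, with $N$ sufficiently large, and put $\theta=1/M$. From now on, **the notation $O(\cdot)$ hides a factor polynomial in $N$**, of degree bounded by an absolute constant. For a much larger absolute constant $C$, let

$$\gamma=N^{-C},\qquad\eta=\gamma^C,\qquad\delta=\eta^C,\qquad\rho=\delta^C,\qquad r=\rho^C .$$

For example, a term $O(\gamma)$ is less than $\theta/100$, and a term $O(\delta)$ is less than $\eta^4$.

**Coordinates.** We draw the construction horizontally stretched. Lengths of tours, angles, circles and unit vectors refer to the Euclidean norm

$$\|(x,y)\|=\sqrt{\delta^2x^2+y^2}.$$

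All other distances refer to the coordinates $(x,y)$. At the end we apply the map $(x,y)\mapsto(\delta x,y)$, which preserves visibility and turns this norm into the standard one.

The *slope* of a line is $dy/dx$ and its *slant* is $dx/dy$. A line at signed angle $\varphi$ from the vertical has slant $\sigma=\tan(\varphi)/\delta$. It is a level line of the functional

$$g_\varphi(x,y)=x\cos\varphi-y\sin(\varphi)/\delta,$$

and $\delta g_\varphi$ is its unit normal. If $\varphi=O(\delta)$, then $\sigma=\varphi/\delta+O(\delta^2)$, and $g_\varphi$ equals $x-\sigma y$ up to $O(\delta)$ in the coefficients. We call an angle *rational* if $\tan(\varphi/2)$ is rational. Such angles have rational sine and cosine and are closed under addition and subtraction.

**The room.** The main part of the polygon is a *room* bounded by vertical walls $x=\pm\Omega$, with $\Omega=O(1)$, and by two $x$-monotone chains. The *ceiling* lies within $O(\eta)$ of $y=1$ and has slopes $O(\eta)$. The *floor* lies within $O(\gamma)$ of $y=-1$ and has slopes $O(\gamma)$.

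Let $o_1=(-1,0)$ and $o_2=(1,0)$. A set is *near* $o_i$ if it lies within distance $\delta^3$ of $o_i$. A point near $o_i$ sees the whole room.

We attach disjoint convex pockets to the room along boundary segments, called their *mouths*. A point near $o_i$ sees a point of a pocket exactly when the segment between them meets the mouth.

**Spikes.** Let $H$ be a closed half-plane whose bounding line $\ell$ passes near $o_i$ and leaves the room at a point $b$. Let $b'\in H$ lie on the same edge of the room, at distance $\rho$ from $b$. Let the *apex* $p$ lie on $\ell$, at distance $\eta$ beyond $b$. The triangle $bpb'$ is a *spike* for $H$.

**Lemma 4.1.** *A point of $\ell$ near $o_i$ sees the whole spike. A point that sees the apex lies in $H$ and within distance $\delta^4$ of $\ell$.*

*Proof.* For a point $q\in\ell$ near $o_i$, the wedge at $q$ spanned by the mouth contains $b$, $b'$ and $p$, and hence the spike. A point that sees $p$ lies in the wedge at $p$ spanned by the mouth. This wedge is contained in $H$, and inside the polygon it stays within $O(\rho/\eta)$ of $\ell$. ∎

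**Nooks.** The shear

$$T_0(x,y)=(x+2(1-y),\,y)$$

maps $o_1$ to $o_2$, fixes the line $y=1$ pointwise, and lowers every slant by $2$. A *ceiling coupling at site* $\xi=O(1)$ is a projective map $T$ together with a line $m$ such that:

1. the matrices of $T$ and $T_0$ differ by $O(\eta^2)$ in each entry;
2. $T(m)=m$;
3. $m$ has slope $O(\eta)$, and for $|x-\xi|\le\theta/4$ its depth $1-y$ is between $\eta/2$ and $O(\eta)$.

A *floor coupling* is defined by reflecting this in the $x$-axis and replacing $\eta$ by $\gamma$. Everything that follows about nooks applies to both kinds.

The two *pivots* of a coupling are the points of $m$ with $x=\xi\pm\theta/8$. Let $a$ be a pivot, at depth $D$. Then $a'=T(a)=a+(2D,0)+O(\eta^2)$ also lies on $m$. The map $T$ sends the lines through $a$ projectively to the lines through $a'$, and it fixes the line $aa'$. By a classical theorem of projective geometry, this correspondence is a perspectivity: all the points $\lambda\cap T(\lambda)$, for lines $\lambda\ne m$ through $a$, lie on one line.

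Let $s$ be the slant of $o_1a$. If $\lambda$ has slant $\sigma\in[s-1,s+1]$, then $T(\lambda)$ has slant $\sigma-2+O(\eta^2)$, and the two lines meet at

$$p(\sigma)=a+D\,(\sigma,1)+O(\eta^2).$$

The *nook* at $a$ is the quadrilateral with corners $a,\ p(s-1),\ p(s+1),\ a'$ and mouth $aa'$. Up to errors $O(\eta^2)$, it is a parallelogram with base $2D$, height $D$ and sides of slant $s-1$. In particular it is convex.

**Lemma 4.2.** *Let $W_1$ be near $o_1$ and $W_2$ near $o_2$.*

*(a) If $q\in W_1$ and $T(q)\in W_2$ for some point $q$, then the tours together see the nook.*

*(b) Suppose the tours together see the nook, and let $\lambda$ be a line through $a$ that passes within $\delta$ of $o_1$. If $W_1$ is strictly left of $\lambda$, then $W_2$ is not strictly right of $T(\lambda)$.*

*Proof.* (a) Let $\lambda$ be the line $qa$, of slant $\sigma$. The line $qa'$ has slant $s+O(\eta)$, so the nook lies to its left. Hence $q$ sees all of the nook except for part of the triangle $a\,p(s-1)\,p(\sigma)$ that $\lambda$ cuts off. Likewise, the line from $T(q)$ to $a$ has slant $s-2+O(\eta)$ and has the nook on its right. So $T(q)$ sees all of the nook except for part of the triangle $a'\,p(\sigma)\,p(s+1)$. The two triangles share only $p(\sigma)$, which $q$ sees.

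(b) The point $p=\lambda\cap T(\lambda)$ belongs to the nook. A segment to $p$ from a point of $W_1$ strictly left of $\lambda$ crosses $m$ to the left of $a$. A segment to $p$ from a point of $W_2$ strictly right of $T(\lambda)$ crosses $m$ to the right of $a'$. Both miss the mouth. ∎

We need two kinds of couplings. The first matches two lines by a prescribed fractional linear map.

**Lemma 4.3.** *Let $\ell(t)=v+t(\sigma,1)$ and $\ell'(t)=v'+t(\sigma',1)$, where $v,v'$ are within $O(\delta)$ of $o_1,o_2$, and where $\sigma=s+O(\eta^2)$ and $\sigma'=s+2+O(\eta^2)$ for some $s=O(1)$. Let $\chi(t)=\alpha t/(1+\beta t)$ with $\alpha=1+O(\eta)$ and $\beta=O(\eta)$. Then there is a floor coupling at site $-1-s$ with $T(\ell(t))=\ell'(\chi(t))$.*

*Proof.* Let $t_0=-1+\gamma$, and let $m$ be the line through $\ell(t_0)$ and $\ell'(\chi(t_0))$. These points differ by $(2\gamma,0)+O(\eta)$, so $m$ has a direction $e=(1,O(\eta/\gamma))$. Define

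$$T(\ell(t)+ue)=\ell'(\chi(t))+\frac{u}{1+\beta t}\,e .$$

This map is projective, and it sends the line $t=t_0$, which is $m$, to itself. It differs from the shear $(x,y)\mapsto(x+2(1+y),y)$ by $O(\eta/\gamma)=O(\gamma^2)$. ∎

**Links.** The second kind of coupling conserves length. A *facing pair* of central slant $s=O(1)$ consists of two vertices:

- a vertex $v$, within $O(\delta)$ of $o_1$, on the right side of a convex polygon, whose edges have slants $s\mp\theta/2+O(\eta^2)$;
- a vertex $v'$, within $O(\delta)$ of $o_2$, on the left side of another convex polygon, whose edges have slants $s-2\mp\theta/2+O(\eta^2)$.

Let $g_1,g_2$ and $g_1',g_2'$ be the functionals $g_\varphi$ of these edges, with the smaller slant first. Let $w$ and $w'$ be the tangents of half the exterior angles, and call $c=w/w'$ the *ratio* of the pair. By (1), the forces are

$$F=\delta w\,(g_1+g_2),\qquad F'=-\delta w'\,(g_1'+g_2').$$

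A *link* is an affine map $T(v+d)=v'+Ld$ such that, for all $d$,

$$(g_1'+g_2')(Ld)=c\,(g_1+g_2)(d).\tag{3}$$

Equivalently,

$$F(q)+F'(T(q))=F(v)+F'(v')\quad\text{for all }q.\tag{4}$$

It is a *left link with factor* $S$ if $g_1'(Ld)=Sg_1(d)$ for all $d$, and a *right link with factor* $S$ if $g_2'(Ld)=Sg_2(d)$ for all $d$.

**Lemma 4.4.** *Let $0\le\beta=O(1)$. If a facing pair has ratio $c=1-\beta\eta^2$, then it has a left link with factor*

$$S=c-\theta\beta^2\eta^2+O(\eta^3).$$

*If $1/c=1-\beta\eta^2$, then it has a right link with factor $S=c+\theta\beta^2\eta^2+O(\eta^3)$. In both cases the link, with a suitable line $m$, is a ceiling coupling at site $s-1$. The link and the line are computed from the pair by a constant number of arithmetic operations.*

The proof is a calculation, which we give in Appendix A.

## 5 The Reduction

Figure 1 summarizes the reduction. The following subsections carry out its steps.

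> **Reduction** *Equations-to-Watchmen*
>
> **Input:** A basic system $\Phi$.
> **Output:** A simple polygon $P$ and a rational number $\Lambda$.
>
> 1. Rewrite $\Phi$ as an array with $N$ entries and $M$ columns.
> 2. Construct convex reference polygons $A$ and $A'$, both of perimeter $\Lambda$, and their links.
> 3. Construct the room, with two nooks for every link and every wire.
> 4. Add spikes for the mirrors, pins and constants.
> 5. Apply $(x,y)\mapsto(\delta x,y)$ and clear denominators.
>
> *Figure 1: The reduction.*

### 5.1 Arranging the Equations

Let $\mu(X)=X/(1+X)$. An *array* is a rectangular table of real unknowns, called *entries*, with three kinds of constraints.

- An *adder* requires three consecutive entries of a row to have sum zero. Different adders are disjoint.
- A *wire* joins an entry $X$ to the entry $Y$ directly below it, and requires either $Y=X$ or $Y=\mu(X)$. The upper entry $X$ may not be the middle entry of an adder.
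- A *constant* prescribes a rational value for an entry.

**Lemma 5.1.** *From a basic system $\Phi$ we can compute in polynomial time the layout of an array and then, for any given rational $r\in(0,1)$, the values of its constants, so that the following holds. The solutions of the array correspond bijectively to those of $\Phi$. Each entry is a rational function over ℚ of the variables of $\Phi$, and each variable is a rational multiple of an entry. In every solution, all entries have absolute value at most $r$.*

*Proof.* Let $\varepsilon$ be $r/U$ divided by a large absolute constant, and replace each variable $x$ by $X=\varepsilon x$. The equation $x^2=y$ becomes

$$(Y+\varepsilon)^2=Y^2+\varepsilon^2+2X^2 .$$

Since $\mu$ is injective and $\mu(X)+\mu(-X)=2\mu(-X^2)$, we can express $Z=X^2$ by $\mu(X)+\mu(-X)=2\mu(-Z)$. Now give each subexpression its own variable. We obtain an equivalent system with equations of the forms $X=c$, $X+Y=Z$ and $Y=\mu(X)$. Using copies, we may assume that the variables in each equation are distinct.

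Place the variables in the top row, in columns $3,6,9,\dots$, and call these columns *registers*. Values are passed from row to row by wires. Each row has at most one adder, and all unused entries are set to $0$.

An adder with one entry set to $0$ can move a value. A *step* takes a value in the middle column and writes its negative in an outer column. A *jump* takes a value in an outer column and writes its negative in the other outer column.

Suppose columns $j$ and $j+3$ hold $a$ and $b$. One jump brings $-b$ to column $j+1$, and two steps bring $b$ there. An adder on columns $j,j+1,j+2$ then keeps $a$ and writes $-(a\pm b)$ in column $j+2$. A final step brings $a\pm b$ to column $j+3$. No middle entry is wired downwards in this process.

So in a constant number of rows we can replace $(a,b)$ by $(a,a\pm b)$ or, symmetrically, by $(b\pm a,b)$. This gives negation,

$$(a,b)\to(a,a+b)\to(a,-b),$$

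and, up to a negation, exchange,

$$(a,b)\to(a,a+b)\to(b,a+b)\to(b,-a).$$

A wire applies $\mu$ to a register, and $\mu^{-1}(Y)=-\mu(-Y)$ undoes it.

We now check the equations one at a time. Bring the variables of the equation into neighbouring registers by exchanges. Compute $X$, $Z-X-Y$ or $\mu(X)-Y$ in place, impose the required constant on the result, and undo the computation.

Every entry is determined by the top row, and the array is satisfied exactly when the top row solves the system. In a solution, every entry is at most an absolute constant times $\varepsilon U$ in absolute value. ∎

Let $M$ be the number of columns and $N$ the number of entries, after padding with rows of zeros to make $N$ large. These numbers fix the parameters of Section 4, including $r$. Number the entries $X_1,\dots,X_N$ from left to right, beginning with the bottom row. Thus a wire joins $X_{i+M}$ to $X_i$.

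### 5.2 Building the Polygon

**Reference polygons.** Let $\psi$ be the rational angle with $\tan(\psi/2)=\delta\theta/2$. Put $J=8N$ and $s_j=(j+\frac12)\theta$.

The polygon $A$ has *front edges* $e_j$ for $|j|\le J$. The edge $e_j$ has angle $j\psi$ and is tangent, on the right, to the circle of radius $\rho$ about $o_1$. The polygon $A'$ has front edges $e_j'$ for $|j-2M|\le J$. The edge $e_j'$ has angle $(j-2M)\psi$ and is tangent, on the left, to the circle of radius $\rho$ about $o_2$. Each polygon is closed by a vertical *back edge*, tangent to its circle on the opposite side.

Let $v_j=e_j\cap e_{j+1}$ and $v_j'=e_j'\cap e_{j+1}'$, with forces $F_j$ and $F_j'$. Whenever both exist, $(v_j,v_j')$ is a facing pair of central slant $s_j$. We call $s_j$ and $s_j-2$ the central slants of $v_j$ and $v'_j$, respectively.

Each vertex will be a *link vertex*, a *mirror* or a *pin*. The vertices $v_{4i}$ and $v_{4i}'$ are mirrors, called the *ports* of $X_i$.

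If $X_i$ belongs to no adder, the pair with index $4i-1$ gets a left link and the pair with index $4i+1$ gets a right link. Both have ratio $1$ and come from Lemma 4.4 with $\beta=0$.

For an adder on $X_i,X_{i+1},X_{i+2}$, put $j=4i$ and use the following pattern.

| index | $j-1$ | $j$ | $j+1$ | $j+2,\dots,j+6$ | $j+7$ | $j+8$ | $j+9$ |
|---|---|---|---|---|---|---|---|
| role | left link | mirror | left link | mirrors | right link | mirror | right link |
| ratio | $c_1$ | | $c_2$ | | $c_3$ | | $c_4$ |
| factor | any | | $c_1$ | | $c_4$ | | any |

To realize it we *turn* some edges of $A'$, replacing each by another tangent of the same circle. Put $c_2=1-2M\eta^2$ and $c_3=1/c_2$.

1. Turn $e_j'$ and $e_{j+1}'$ by the same rational angle, so that pair $j+1$ has ratio $c_2$.
2. Take the left link of pair $j+1$ from Lemma 4.4, and *define* $c_1$ to be its factor.
3. Turn $e_{j-1}'$ so that pair $j-1$ has ratio $c_1$, and take its left link from Lemma 4.4.

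Step 3 does not affect pair $j+1$. Proceed symmetrically with $e'_{j+8},e'_{j+9},e'_{j+10}$ to obtain $c_4$ and the two right links. Slants change by $O(\eta^2)$, and these mirrors all keep the exterior angle $\psi$. In step 2 we have $\beta=2M$, so $\theta\beta^2=4M$. Therefore

$$c_{\nu+1}-c_\nu=4M\eta^2\,(1+O(\eta))\qquad(\nu=1,2,3).\tag{5}$$

In particular $c_1<1<c_4$, so Lemma 4.4 does apply in step 3.

The endpoints of the back edges are mirrors, and all remaining vertices are pins. The perimeter of each polygon is an increasing affine function of the distance of its back edge from the centre. Move one back edge outwards until the two perimeters agree, and call their common value $\Lambda$. It is rational, and $\Lambda=O(\rho/\delta)$. Hence a closed curve of length at most $2\Lambda$ has diameter $O(\rho/\delta^2)\le\delta^4$.

**Admissible pairs.** Let $K$ and $K'$ be parallel to $A$ and $A'$, with vertices $q_j$ and $q_j'$. We call $(K,K')$ *admissible* if:

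- at every pin, the vertex has not moved;
- at every mirror, the vertex has moved along the level line of its force;
- at every link $T$, we have $q_j'=T(q_j)$.

The ports therefore move on lines. Write their positions as $q_{4i}=\ell_i(t_i)$ and $q_{4i}'=\ell_i'(t_i')$, where the parameters are the changes in height.

**Lemma 5.2.** *There are rational numbers $\alpha_i,\alpha_i'=1+O(\eta)$ with the following properties.*

*(a) In an admissible pair, both polygons have perimeter $\Lambda$. The values $X_i=\eta\alpha_it_i$ satisfy all adders, and $X_i=\eta\alpha_i't_i'$ unless $X_i$ is the middle entry of an adder.*

*(b) Any values with $|X_i|\le r$ that satisfy all adders arise from exactly one admissible pair. Its polygons are near $o_1$ and $o_2$, and all their edges have positive length.*

*Proof.* The *offset* of a front edge is the change of its functional $g_\varphi$ from the reference polygon to the new one. The pin condition says that both incident offsets vanish. By (1), the mirror condition at a front vertex says that they have sum zero. The first and last front edges are incident to pins, so the mirrors at the ends of the back edges keep those edges in place.

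Consider an adder, with $j$ as above. The pin and mirror conditions say exactly that the offsets of $e_{j-1},\dots,e_{j+10}$ have the form

$$0,\ u_1,\ -u_1,\ u_2,\ -u_2,\ u_2,\ -u_2,\ u_2,\ -u_2,\ u_3,\ -u_3,\ 0,$$

and likewise for $K'$ with $u_1',u_2',u_3'$. Each link gives two equations, namely (3) and the equation of its factor.

- The links at $j-1$ and $j+9$ give $u_1'=c_1u_1$ and $u_3'=c_4u_3$. Their factor equations read $0=0$.
- The factor equations of the links at $j+1$ and $j+7$ repeat these two equations.
- Equation (3) at $j+1$ and $j+7$ gives $u_2'-u_1'=c_2(u_2-u_1)$ and $u_3'-u_2'=c_3(u_3-u_2)$.

This system determines the $u_\nu'$, and it is consistent if and only if

$$(c_2-c_1)u_1+(c_3-c_2)u_2+(c_4-c_3)u_3=0.\tag{6}$$

For an entry outside the adders, the offsets are $0,u,-u,0$, and both links say that $u'=u$.

Give the $\nu$-th entry of an adder the value

$$\frac{2\eta}{\theta}\cdot\frac{c_{\nu+1}-c_\nu}{4M\eta^2}\,u_\nu,$$

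and give any other entry the value $2\eta u/\theta$. Then (6) is exactly the adder constraint. A port with offsets $u,-u$ changes its height by $(2u/\theta)(1+O(\delta))$. Together with (5), this yields the numbers $\alpha_i$ and $\alpha_i'$.

By (2), only link vertices contribute to $\operatorname{per}K-\Lambda$. All of them have the same exterior angle in $A$, so each contributes the same multiple of the sum of its two offsets. These sums cancel, because

$$u_1+(u_2-u_1)+(u_3-u_2)-u_3=0\qquad\text{and}\qquad u-u=0.$$

Hence $\operatorname{per}K=\Lambda$, and (4) gives $\operatorname{per}K'=\Lambda$. This proves (a).

For (b), the values determine all offsets, and the vertices move by $O(r/\eta)$. The edges of $A$ and $A'$ have length at least $\rho\delta\theta/2$, which is much larger. ∎

**Wires.** By Lemma 5.2, a wire from $X_{i+M}$ to $X_i$ is equivalent to $t_{i+M}'=\chi(t_i)$, where

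$$\chi(t)=\frac{\alpha_i}{\alpha_{i+M}'}\,t\qquad\text{or}\qquad\chi(t)=\frac{\alpha_i}{\alpha_{i+M}'}\cdot\frac{t}{1-\eta\alpha_it}.$$

The line $\ell_i$ has slant $s_{4i}+O(\delta)$. Since $4M\theta=4$, the line $\ell_{i+M}'$ has slant $s_{4i}+2+O(\eta^2)$. So Lemma 4.3 provides a floor coupling $T$ at site $-1-s_{4i}$, and the wire holds if and only if

$$q_{4(i+M)}'=T(q_{4i}).\tag{7}$$

**The pockets.** Let $\Omega=J\theta+4$. The ceiling is the chain from $(-\Omega,1)$ to $(\Omega,1)$ through the mouths of both nooks of every link. The floor is the chain from $(-\Omega,-1)$ to $(\Omega,-1)$ through the mouths of both nooks of every wire. We attach these nooks, and then the following spikes.

- For a mirror $v$ with force $F$, one spike for the half-plane $\{q:F(q)\ge F(v)\}$.
- For a pin, two spikes. Their lines pass through the pin, with slants equal to its central slant $\pm\theta/8$. Their half-planes face away from the reference polygon.
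- For a constant $X_i=X^*$, two spikes. Their lines pass through $\ell_i(X^*/(\eta\alpha_i))$ with slants $s_{4i}\pm\theta/8$. Their half-planes lie to the right.

Spikes of front vertices of $A$, including those for constants, go in the ceiling. Spikes of front vertices of $A'$ go in the floor. The spikes at the ends of the back edge go in the left wall for $A$ and in the right wall for $A'$.

We check that the pockets are disjoint. A ceiling pocket for index $j$ lies within $O(\eta)$ of one of the three positions $x=s_j-1$ and $x=s_j-1\pm\theta/8$. A floor pocket for $v_j'$ lies within $O(\gamma)$ of one of the three positions $x=3-s_j$ and $x=3-s_j\pm\theta/8$. This includes the wires, since $-1-s_{4i}=3-s_{4(i+M)}$. No position is used twice.

It follows that the ceiling and floor have the slopes required in Section 4. The sides of their pockets have slants $O(1)$, so they lead away from the room. The two spikes in a wall have lines of slopes $\pm\delta\tan(J\psi/2)$, whose absolute value is between $\delta^2$ and $O(\delta^2)$. These lines diverge towards the wall and meet it at least $\delta^2$ apart. Hence we obtain a simple polygon $P$.

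We also record that every spike line of $A$ passes within $\delta^4$ of $o_1$ and at distance at least $\delta^2$ from $o_2$. The symmetric statement holds for $A'$.

### 5.3 Establishing the Tours

**Lemma 5.3.** *If the values of an admissible pair solve the array, then the boundaries of its polygons form a two-watchman route of $P$ with both tours of length $\Lambda$.*

*Proof.* By Lemmas 5.1 and 5.2, the tours have length $\Lambda$ and are near $o_1$ and $o_2$. So they see the room. The line of every spike contains a vertex of the corresponding tour, so the spikes are seen by Lemma 4.1. Every link maps a vertex of the first tour to a vertex of the second, and by (7) so does the coupling of every wire. Thus the nooks are seen by Lemma 4.2(a). ∎

**Lemma 5.4.** *Suppose two tours of total length at most $2\Lambda$ together see all spikes and nooks. Then their convex hulls, suitably ordered, form an admissible pair whose values solve the array.*

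*Proof.* We locate the tours, show that the length bound is tight, and then read off the constraints.

*Locating the tours.* Each tour has diameter at most $\delta^4$. Take spikes of three different front vertices of $A$. One tour sees two of their apexes. By Lemma 4.1, it comes within $\delta^4$ of two lines that pass within $\delta^4$ of $o_1$ and whose slants differ by at least $\theta/2$. So this tour is near $o_1$, and we call it $W_1$. In the same way some tour is near $o_2$, and it must be the other tour $W_2$.

The spike lines of $A$ stay at distance $\delta^2$ from $o_2$, so $W_2$ sees none of their apexes. Hence $W_1$ meets the half-plane of every spike of $A$. Symmetrically, $W_2$ meets the half-plane of every spike of $A'$. Let $K$ and $K'$ be the convex hulls of $W_1$ and $W_2$.

*The length bound.* We apply Lemma 3.2 to $K$ with reference polygon $A$, and to $K'$ with reference polygon $A'$. All forces will be split along lines whose slants differ from the central slant by $\pm\theta/8+O(\eta)$. The exterior angles correspond to slant differences $\theta+O(\eta^2)$, so these are valid splits.

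At a mirror $v_j$ we do not split, and its spike gives

$$h_K(F_j)\ge F_j(v_j).\tag{8}$$

At a pin $v_j$ we split $F_j=f+\tilde f$ into functionals that are constant on its two spike lines. The spikes give

$$h_K(f)\ge f(v_j),\qquad h_K(\tilde f)\ge\tilde f(v_j).\tag{9}$$

The mirrors and pins of $A'$ are treated in the same way.

Now consider a link $T$ at index $j$, with linear part $L$ and pivots $a,b$. Let $\lambda_a$ and $\lambda_b$ be the lines through the pivots that touch $K$ and have it on their left, and let $\bar q$ be their intersection. Split $F_j=f_a+f_b$ into functionals constant on $\lambda_a$ and $\lambda_b$. Then

$$h_K(f_a)=f_a(\bar q),\qquad h_K(f_b)=f_b(\bar q).\tag{10}$$

Put $f_a'=-f_a\circ L^{-1}$ and $f_b'=-f_b\circ L^{-1}$. These functionals are constant on $T(\lambda_a)$ and $T(\lambda_b)$ and increase to the left. By (4), they split $F_j'$.

Apply Lemma 4.2(b) to lines through $a$ that pass just to the right of $K$, and take the limit. We find that $K'$ has a point on or left of $T(\lambda_a)$. The same holds for $b$, so

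$$h_{K'}(f_a')\ge f_a'(T(\bar q)),\qquad h_{K'}(f_b')\ge f_b'(T(\bar q)).\tag{11}$$

By (4), the four right-hand sides in (10) and (11) add up to

$$F_j(\bar q)+F_j'(T(\bar q))=F_j(v_j)+F_j'(v_j').$$

Summing over all vertices, and using Lemma 3.2 and (2), we obtain

$$\|W_1\|+\|W_2\|\ \ge\ \sum_jF_j(v_j)+\sum_jF_j'(v_j')\ =\ 2\Lambda,$$

where the sums include the ends of the back edges.

*Admissibility.* By hypothesis, all these inequalities are equalities. By Lemma 3.2, the polygons $K$ and $K'$ are parallel to $A$ and $A'$. Each functional used at index $j$ is therefore maximized at the corresponding vertex $q_j$ or $q_j'$.

Equality in (8) is the mirror condition. The two parts of a split are linearly independent. So equality in (9) gives $q_j=v_j$, while (10) gives $q_j=\bar q$, and equality in (11) gives $q_j'=T(\bar q)$. Hence $(K,K')$ is admissible, and its values satisfy the adders by Lemma 5.2(a).

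*Constants.* The polygon $K$ meets both half-planes of a constant on $X_i$. Their normals lie in the normal cone at $v_{4i}$, so both half-planes contain $q_{4i}$. They meet $\ell_i$ in two opposite rays with a common endpoint. Hence $q_{4i}$ is this endpoint, and $X_i$ has the prescribed value.

*Wires.* Let $T$ be the coupling of a wire from $X_{i+M}$ to $X_i$. Put $q=q_{4i}$ and $q'=q'_{4(i+M)}$, and let $\tilde q=T^{-1}(q')$. Both $q$ and $\tilde q$ lie on $\ell_i$, within $O(\delta^3)$ of $o_1$.

Suppose $\tilde q\ne q$. The two pivots lie on opposite sides of $\ell_i$. So for one of them, the line $\lambda$ through that pivot and the midpoint of $q\tilde q$ has $q$ strictly on its left and $\tilde q$ strictly on its right. Then $q'$ is strictly right of $T(\lambda)$.

The slants of $\lambda$ and $T(\lambda)$ differ from the central slants of the two ports by $\pm\theta/8+O(\gamma)$. Hence $q$ is the rightmost point of $K$ relative to $\lambda$, and $q'$ is the leftmost point of $K'$ relative to $T(\lambda)$. So $W_1$ is strictly left of $\lambda$ and $W_2$ is strictly right of $T(\lambda)$, which contradicts Lemma 4.2(b). Therefore (7) holds. ∎

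### 5.4 Complexity Analysis of the Reduction

The number $N$ is polynomial in the size of $\Phi$, and the number of vertices of $P$ is linear in $N$. The parameters are fixed powers of $1/N$. The sines and cosines of the angles $j\psi$ are rational and have polynomially many bits.

Each link, wire coupling and pocket is obtained from a constant number of earlier objects by a constant number of arithmetic operations. The chains of such dependencies have constant length, and the two perimeters are sums of linearly many rational terms. So $P$ and $\Lambda$ can be computed exactly in polynomial time. Finally we apply $(x,y)\mapsto(\delta x,y)$ and scale $P$ and $\Lambda$ by a common denominator of the coordinates.

If $\Phi$ is solvable, then Lemmas 5.1, 5.2(b) and 5.3 give a two-watchman route with both tours of length $\Lambda$. If $\Phi$ is not solvable, then by Lemma 5.4 every two-watchman route has total length greater than $2\Lambda$, so one of its tours is longer than $\Lambda$. We take $B=2\Lambda$ for the minsum problem and $B=\Lambda$ for the minmax problem. Together with Lemma 3.1, this proves the main result.

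**Theorem 5.5.** *The minsum and the minmax two-watchman route problems in simple polygons are ∃ℝ-complete. In particular, both are NP-hard, and neither is in NP unless* NP = ∃ℝ.

## 6 The Space of Optimal Routes

The reduction preserves the entire solution set. In the next statement a route is regarded as an unordered pair of compact sets, with the topology of the Hausdorff distance.

**Theorem 6.1.** *Let $V\subset\mathbb R^p$ be a nonempty compact set defined by polynomial equations with rational coefficients. There is a simple polygon with integer coordinates whose optimal minsum routes and optimal minmax routes coincide and form a space homeomorphic to $V$. Under this homeomorphism, each coordinate of a point of $V$ is a nonconstant affine function, over ℚ, of the height of a corner of the route.*

*Proof.* Write products by means of $2xy=(x+y)^2-x^2-y^2$, and give each subexpression its own variable. This yields a basic system whose solution set is the graph of a polynomial map on $V$. Apply the reduction to it.

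By Lemmas 5.3 and 5.4, the optimal values are $2\Lambda$ and $\Lambda$. Under either measure, the convex hulls of an optimal route form an admissible pair that solves the array. By Lemma 5.2, each hull is a nondegenerate polygon of perimeter $\Lambda$. Each tour thus has the same length as the perimeter of its hull, so it is the boundary of that hull.

By Lemmas 5.1 and 5.2, we obtain a continuous bijection from $V$ to the optimal routes. It is a homeomorphism because $V$ is compact. The coordinates are read off from the heights of the ports. ∎

**Corollary 6.2.** *For every real algebraic number $\alpha$, there is a simple polygon with integer coordinates in which every optimal two-watchman route has a corner of height $a\alpha+b$, for some rationals $a\ne0$ and $b$.*

*Proof.* Let $f$ be the minimal polynomial of $\alpha$, and let $[l,h]$ be a rational interval in which $\alpha$ is its only root. Apply Theorem 6.1 to the equations $f(x)=0$, $x=l+u^2$ and $x+v^2=h$. ∎

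Thus optimal routes cannot in general be expressed by radicals. No set of candidate corners of bounded algebraic degree can yield an exact algorithm.

## 7 Fixed Starting Points and More Watchmen

In the *fixed* two-watchman route problem, the input also specifies a point of $P$ on each tour.

**Theorem 7.1.** *Under both measures, the fixed two-watchman route problem in simple polygons is ∃ℝ-complete, and the $k$-watchman route problem in simple polygons is ∃ℝ-hard for every fixed $k\ge2$.*

*Proof.* The pins $v_0$ and $v_0'$ lie on the tours of Lemma 5.3, so we may prescribe them as starting points. For membership, also mark the starting points in the proof of Lemma 3.1.

For $k>2$, choose $k-2$ evenly spaced heights $h\in[1/4,1/2]$. At each of them, attach to the left wall an L-shaped chamber consisting of

- a corridor $[-\Omega-1,-\Omega]\times[h,h+\delta]$, and
- an arm $[-\Omega-1,-\Omega-1+\delta]\times[h,h+3\delta]$.

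A single point at the bend sees the whole chamber. So a solution of $\Phi$ still gives a route within the bound.

Conversely, the upper right corner of an arm is visible only from that arm. A tour of length at most $2\Lambda$ that sees this corner stays within $\delta^4$ of the arm. Outside its chamber it sees only points of height $h+O(\delta)$, and hence no spike or nook. The chambers thus occupy $k-2$ different tours, and Lemma 5.4 applies to the remaining two. ∎

## 8 Conclusions

We have shown that finding shortest routes for two watchmen in a simple polygon is as hard as solving polynomial equations over the reals, under both standard measures. This answers the question about the minsum measure in [15]. It also shows that the known NP-hardness of the minmax measure is not the full difficulty of that problem, unless NP = ∃ℝ.

Our reduction concerns exact solutions and gives no constant-factor inapproximability. It uses edges of many directions and, in the fixed case, interior starting points. It would be interesting to know whether the problem remains ∃ℝ-hard for rectilinear polygons, or when both starting points lie on the boundary.

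## A Proof of Lemma 4.4

We first construct the left link. Let $\sigma_1<\sigma_2$ and $\sigma_1'<\sigma_2'$ be the slants of the four edges, and put $\theta_1=\sigma_2-\sigma_1=\theta+O(\eta^2)$. We have $w=\delta\theta_1/2+O(\delta^3)$, and similarly for $w'$. Hence $\sigma_2'-\sigma_1'=\theta_1/c+O(\delta)$. Up to errors $O(\delta)$ in the coefficients,

$$g_1+g_2=2g_1-\theta_1y,\qquad g_1'+g_2'=2g_1'-(\theta_1/c)\,y .$$

For each $S$, equation (3) and the equation $g_1'(L_Sd)=Sg_1(d)$ define a linear map $L_S$, which depends affinely on $S$. Let $T_S(v+d)=v'+L_Sd$. For $S=O(1)$ and $d=O(1)$, substitution gives

$$
\begin{aligned}
y(L_Sd)&=c^2\,y(d)+\frac{2c}{\theta_1}(S-c)\,g_1(d)+O(\delta),\\
x(L_Sd)&=S\,g_1(d)+\sigma_1'\,y(L_Sd)+O(\delta).
\end{aligned}\tag{12}
$$

If $S=1+O(\eta^2)$, then $L_S(x,y)=(x-2y,y)+O(\eta^2)$, and so $T_S=T_0+O(\eta^2)$. It remains to choose $S$ so that $T_S$ has a suitable invariant line. We choose the line first, which keeps everything rational.

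Let $z$ be the point of height $1-\eta$ on the line of the first edge at $v$. Since $g_1(z-v)=0$, the point $z'=T_S(z)$ does not depend on $S$. By (12) with $S=c=1-\beta\eta^2$,

$$z'-z=\big(2\eta+O(\eta^2),\ -2\beta\eta^2+O(\eta^3)\big).$$

Let $m$ be the line $zz'$. It has direction $e=(1,\kappa)$, where $\kappa=-\beta\eta+O(\eta^2)$.

The map $T_S$ sends $z\in m$ to $z'\in m$. It therefore preserves $m$ exactly when

$$\Delta(S):=y(L_Se)-\kappa\,x(L_Se)=0 .$$

The function $\Delta$ is affine in $S$. By (12), its derivative is $2/\theta+O(\eta)$, and

$$\Delta(c)=c^2\kappa-\kappa\,\big(1-2\kappa+O(\eta^2)\big)+O(\delta)=2\kappa^2+O(\eta^3).$$

So its unique zero is

$$S=c-\theta\kappa^2+O(\eta^3)=c-\theta\beta^2\eta^2+O(\eta^3).$$

For this $S$, conditions 1 and 2 of a ceiling coupling hold.

The point $z$ has $x$-coordinate $s-1-\theta/2+O(\eta)$, so it lies to the left of the range $|x-(s-1)|\le\theta/4$. It has depth $\eta$, and $m$ has slope $-\beta\eta+O(\eta^2)$ with $\beta\ge0$. Throughout that range, the depth of $m$ is thus at least $\eta-O(\eta^2)\ge\eta/2$ and at most $O(\eta)$. This is condition 3. We have used a constant number of arithmetic operations.

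For the right link, let $R(x,y)=(-x,y)$. Reflect both polygons by $R$ and exchange their roles. We obtain a facing pair of central slant $2-s$ and ratio $1/c$, whose first edges are the images of the original second edges. Let $\hat T$ and $\hat m$ be its left link and line, with factor

$$\hat S=1/c-\theta\beta^2\eta^2+O(\eta^3).$$

Then $R\hat T^{-1}R$ is a right link of the original pair, with factor $1/\hat S=c+\theta\beta^2\eta^2+O(\eta^3)$. Since $RT_0^{-1}R=T_0$, this link and the line $R(\hat m)$ form a ceiling coupling at site $s-1$. ∎
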